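\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large\bf Bulk torsion and parity violation in theories\\[2mm] with chiral extra dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A bulk Kalb-Ramond torsion with a pseudo-tensorial part in six dimensions
has been thought to leave no parity violation on the visible 3-brane. We
show that this depends on the shape of the compact space. Keeping all
Kaluza-Klein modes and their gravitational interactions, we obtain the
complete parity-odd tree amplitude for three brane fermions on any flat
two-torus. It is ultraviolet finite and describes a three-spin force that
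violates $P$ and $CP$. Parity is conserved on the brane if and only if the
torus is rectangular or rhombic. On every other torus the leading
low-energy term is nonzero, and its sign measures the handedness of the
torus. On smooth warped backgrounds with non-degenerate spectra, parity is
violated for almost every position of the brane.
\end{abstract}

\section{Introduction}

If the known particles live on a 3-brane inside a larger spacetime, the
symmetries that they display need not be those of the underlying theory.
In the scenarios of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD}
and of Randall and Sundrum (RS) \cite{RS}, brane matter learns about the
bulk through towers of Kaluza-Klein (KK) states. Whether a violation of
parity in the bulk is passed on to the brane is then a dynamical question.

Spacetime torsion offers a concrete setting for this question. Torsion can
be identified with the strength $H=dB$ of the Kalb-Ramond (KR) field
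\cite{ps}, and a pseudo-tensorial piece added to the connection then makes
the theory sensitive to orientation \cite{bs}. Mukhopadhyaya, Sen and
SenGupta \cite{MSS} observed that above four dimensions such a piece can be
linear in $H$ only in six. They reduced the six-dimensional theory on a
square torus, with $B$ taken to be block-diagonal. The tensor and scalar
modes could be assigned their parities independently. They concluded that
the brane theory conserves parity in all sectors, and argued that this does
not depend on the metric. The later survey \cite{MSSS} reached the same
conclusion in six dimensions. To obtain parity violation from a bulk KR
field, subsequent work added new terms, either nonlinear in $H$
\cite{MSSS} or in the KR-Maxwell coupling \cite{MMS}. The full KK spectrum
of a free two-form, with its vector modes, is by now well understood
\cite{HLZ}, but we shall see that the free theory cannot settle the
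question.

It has also long been known that a four-dimensional reflection can be
completed to a proper transformation by reflecting the compact space
\cite{SW,CKN}. In modular invariant models this protects $CP$ when the
modulus lies on the imaginary axis or on the boundary of the fundamental
domain \cite{Dent,NPPT}. The breaking of $P$ or $CP$ by compactification
has been studied for fermions that propagate in the bulk
\cite{LMN,GKLP,Bap}. These arguments give a sufficient condition for
conservation. They do not tell us whether matter confined to a single
point of the compact space can detect that the condition fails.

We show here that it can, in the model of \cite{MSS} with no new field or
coupling. The effect comes from a bulk vertex that joins a KK graviton, a
KK tensor and a KK vector. We calculate it in closed form and prove that it
is nonzero on every torus without a reflection symmetry. The conclusion of
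\cite{MSS,MSSS} is thereby replaced by a necessary and sufficient
condition, which the square torus satisfies and almost all tori do not.

Section 2 describes the model and the cases in which parity is protected.
The parity-odd amplitude is derived in section 3. Its dependence on the
shape of the torus is determined in section 4, and warped backgrounds are
treated in section 5. Section 6 contains our conclusions. An inequality
needed for the low-energy limit is proved in the appendix.

\section{Torsion and parity in higher dimensions}

We use the mostly plus signature and the background
\begin{equation}
ds^2=e^{2\omega(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+\hat g_{ij}(y)\,dy^idy^j\right),
\qquad i,j=5,6,
\label{metric}
\end{equation}
where $(K,\hat g)$ is a closed, connected, oriented surface. The brane is a
probe at $y_0$, and coordinates are scaled so that $\omega(y_0)=0$. The
ADD case is a flat torus with $\omega=0$. In an orthonormal frame
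$\epsilon^{0123}=\epsilon_{56}=1$ and
$\epsilon_{\mu\nu\rho\sigma ij}=\epsilon_{\mu\nu\rho\sigma}\epsilon_{ij}$.

The torsion of \cite{MSS} is proportional to $H+q\,{*H}$, where
\begin{equation}
H_{MNP}=\partial_MB_{NP}+\partial_NB_{PM}+\partial_PB_{MN},\qquad
({*H})_{MNP}=\tfrac16\epsilon_{MNPQRS}H^{QRS},
\end{equation}
and a numerical factor has been absorbed in $q$. Its contribution to the
scalar curvature is proportional to $(H+q\,{*H})^2=(1-q^2)H^2$. We take
$0<|q|<1$, so that the kinetic term has the right sign, and normalize $B$
canonically:
\begin{equation}
S_{\rm bulk}=\int d^6x\sqrt{-g}\left[\frac{R}{2\kappa^2}-\frac1{12}H_{MNP}H^{MNP}\right].
\label{bulk}
\end{equation}
As in \cite{MSS}, the brane carries Dirac fermions and a photon, which
conserve parity in the absence of torsion. Totally antisymmetric torsion
couples to the axial current $J^\mu$, normalized so that
$\mathbf J=\psi^\dagger\boldsymbol\Sigma\psi$. On the background,
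\begin{equation}
{\cal L}_{\rm int}=\frac\lambda6\,\epsilon^{\mu\nu\rho\sigma}(H+q\,{*H})_{\mu\nu\rho}J_\sigma
=\frac\lambda6\,\epsilon^{\mu\nu\rho\sigma}H_{\mu\nu\rho}J_\sigma-\lambda q\,J^\mu H_{\mu56}.
\label{Lint}
\end{equation}
The coupling $\lambda\ne0$ includes the normalization of $B$, which is even
in $q$. We call the two terms on the right the electric and the magnetic
vertex. The Chern-Simons term of \cite{MSS} may be added to
$H_{\mu\nu\rho}$ on the brane. On the background it gives a second
electric vertex, with two photon legs, and contact terms even in $q$.

Let $P$ be the inversion $\mathbf x\to-\mathbf x$, acting on all fields
according to their indices. It reverses the orientation of the bulk, and so
maps the theory with parameter $q$ to the theory with $-q$. Any amplitude
for brane particles therefore obeys
\begin{equation}
\M(P\cdot{\rm states};\,q)=\M({\rm states};\,-q).
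\label{spurion}
\end{equation}
Its parity-odd part $\M_{\rm odd}$ is exactly the part odd in $q$.

Call an isometry of $K$ a \emph{mirror} if it reverses the orientation,
fixes $y_0$, and preserves $\omega$ and any other background field. We say
that the compactification is \emph{chiral} if it has no mirror. A mirror
also maps $q$ to $-q$, and it leaves brane states unchanged. Its product
with $P$ is thus a symmetry of the full nonlinear action and of the
background. This is the argument of \cite{SW,CKN}. It uses only covariance,
so it holds for any number of extra dimensions and any pseudo-tensorial
extension, linear or not. Hence {\it a mirror of the compact space
guarantees parity conservation on the brane.}

There is a second protected case. Take a current $J^\mu e^{ip\cdot x}$,
put $s=p^2$, and define
\begin{equation}
F_{\mu\nu}=\partial_\mu J_\nu-\partial_\nu J_\mu,\qquad
\tilde F^{\mu\nu}=\tfrac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma},\qquad
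(s-\hat\nabla^2)G_s(y)=\delta(y,y_0).
\end{equation}
In six dimensions the $H^2$ action and the dual ${*H}$ are conformally
invariant, so $\omega$ drops out of the KR equation. Write (\ref{Lint}) as
$\frac16H_{MNP}S^{MNP}$, with
\begin{equation}
S^{\mu\nu\rho}=\lambda\epsilon^{\mu\nu\rho\sigma}J_\sigma\,\delta(y,y_0),\qquad
S^{\mu ij}=-\lambda qJ^\mu\epsilon^{ij}\,\delta(y,y_0).
\end{equation}
The field equation on the unwarped product is
$\nabla_M(H^{MNP}-S^{MNP})=0$. The Hodge Laplacian commutes with the
divergence, and it acts on two-forms on $K$ as it does on scalars. A
solution in Lorenz gauge is therefore $B^{NP}=-\nabla_MS^{MNP}$ with
$\delta$ replaced by $G_s$:
\begin{equation}
B_{\mu\nu}=-\lambda\tilde F_{\mu\nu}G_s,\qquad
B_{\mu i}=\lambda qJ_\mu\epsilon_{ij}\partial_jG_s,\qquad
B_{ij}=\lambda q\,(\partial\cdot J)\,\epsilon_{ij}G_s .
\label{B}
\end{equation}
The electric vertex produces no $H_{\mu56}$, and the magnetic vertex
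produces no $H_{\mu\nu\rho}$. So a free $B$ propagator never joins an
electric vertex to a magnetic one. On a fixed geometry the integral over
$B$ is Gaussian, and its result is even in $q$. Thus {\it if the metric and
the brane are held fixed, parity is conserved for every $K$ and every warp
factor.} Any violation must involve gravity.

The two vertices do, however, excite one component in common:
\begin{equation}
H_{\mu\nu i}=\lambda\left(-\tilde F_{\mu\nu}\,\partial_iG_s
+q\,F_{\mu\nu}\,\epsilon_{ij}\partial_jG_s\right).
\label{Hmix}
\end{equation}
The second term is gauge invariant and is not a gradient on $K$. A
block-diagonal $B$, for which $H_{\mu\nu i}=\partial_iB_{\mu\nu}$, cannot
reproduce it. The vector modes $B_{\mu i}$ must therefore be kept.

\section{Parity-odd interactions on the 3-brane}

Let $K$ be a flat torus of area $V$, with the brane at $y=0$. If $\Lambda$
is the lattice of KK momenta,
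\begin{equation}
G_s(y)=\frac1V\sum_{k\in\Lambda}\frac{e^{ik\cdot y}}{s+k^2}.
\label{G}
\end{equation}
The tree amplitude for two fermions consists of single exchanges, and is
even in $q$ by the previous section. We therefore take three fermion lines
$a=1,2,3$. Line $a$ gives up momentum $p_a$, with $\sum_ap_a=0$ and
$s_a=p_a^2$. Its on-shell axial current and stress tensor are $J_a^\mu$ and
$T_a^{\mu\nu}$, and we write $G_a=G_{s_a}$. For identical fermions the usual
exchange terms are to be added. They have their poles in other channels.

The brane is not displaced at tree level, because a displacement is odd
under the symmetry $y\to-y$ while all brane fields are even. A diagram odd
in $q$ must contain a $B$ line with one electric and one magnetic end.
Since the free propagator between them vanishes, a graviton has to be
attached to this line or to one of its end vertices. With only three
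fermion lines this leaves no room for a Chern-Simons vertex, whose photons
would use up two of them. The $B$ line thus joins two fermions, say 1 and
2, and the graviton comes from fermion 3. For $g_{MN}=\eta_{MN}+h_{MN}$,
its field in de Donder gauge is
\begin{equation}
h_{MN}=2\kappa^2\left(T_{3\,MN}-\tfrac14\eta_{MN}T_{3\,\rho}{}^{\rho}\right)G_3(y),
\label{h}
\end{equation}
where $T_{3\,MN}$ has brane components only.

Since $h_{\mu i}=0$, the perturbed metric is block-diagonal. In such a
metric the electric vertex still contains only $H_{\mu\nu\rho}$, and the
magnetic vertex only $H_{\mu56}$. The diagrams with the graviton attached
to an end vertex therefore vanish too. What remains is the bulk vertex
\begin{equation}
\frac12\int d^2y\;h^{MN}\Theta_{MN},\qquad
\Theta_{MN}=\tfrac12H_{MPQ}H_N{}^{PQ}-\tfrac1{12}\eta_{MN}H^2 .
\end{equation}
In six dimensions $\Theta_{MN}$ is traceless, so this equals
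$\kappa^2\int d^2y\,G_3T_3^{\mu\nu}\Theta_{\mu\nu}$. Each term of
$\Theta_{\mu\nu}$ pairs components of $H$ with the same number of compact
indices. Interference between the two vertices can thus come only from
(\ref{Hmix}).

For four-dimensional two-forms define the symmetric pairing
\begin{equation}
(X,Y)_3=\left(T_3^{\mu\nu}-\tfrac14\eta^{\mu\nu}T_{3\,\sigma}{}^{\sigma}\right)X_{\mu\rho}Y_\nu{}^\rho .
\end{equation}
The duality invariance of the Maxwell stress tensor gives
$(\tilde X,Y)_3=-(X,\tilde Y)_3$. The relevant part of
$T_3^{\mu\nu}\Theta_{\mu\nu}$ is $\sum_i(H_i,H_i)_3$, where
$(H_i)_{\mu\nu}=H_{\mu\nu i}$. We insert the sum of the fields
(\ref{Hmix}) of lines 1 and 2. The term bilinear in the two currents and
odd in $q$ is
\begin{equation}
-2q\lambda^2\left[(\tilde F_1,F_2)_3-(F_1,\tilde F_2)_3\right]\epsilon_{ij}\partial_iG_1\partial_jG_2
=-4q\lambda^2(\tilde F_1,F_2)_3\,\epsilon_{ij}\partial_iG_1\partial_jG_2 .
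\label{cross}
\end{equation}
The compact space enters only through
\begin{equation}
\I(s_1,s_2,s_3)=\int_KG_3\,dG_1\wedge dG_2
=-\frac1{V^2}\sum_{k_1+k_2+k_3=0}\frac{k_1\times k_2}{(s_1+k_1^2)(s_2+k_2^2)(s_3+k_3^2)} .
\label{I}
\end{equation}
The factor $k_1\times k_2=k_2\times k_3=k_3\times k_1$ is totally
antisymmetric in the $k_a$, so $\I$ is totally antisymmetric in the $s_a$.
Adding the three choices of the line that emits the graviton, we find that
{\it the complete parity-odd tree amplitude is}
\begin{equation}
\M_{\rm odd}=-4q\lambda^2\kappa^2\,\I(s_1,s_2,s_3)
\left[(\tilde F_1,F_2)_3+(\tilde F_2,F_3)_1+(\tilde F_3,F_1)_2\right].
\label{main}
\end{equation}

KK sums for a brane of codimension two usually diverge, but this one does
not. Give the brane a thickness by inserting $\prod_af(\varepsilon k_a^2)$
in (\ref{I}), where $f$ is continuous and rapidly decreasing and $f(0)=1$.
Average the summand over permutations of the $k_a$, and use Cauchy's
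formula for $\det[1/(s_a+k_b^2)]$. With
$D(s)=(s_2-s_1)(s_3-s_1)(s_3-s_2)$, the limit $\varepsilon\to0$ is
\begin{equation}
\I=-\frac{D(s)}{6V^2}\sum_{k_1+k_2+k_3=0}
\frac{(k_1\times k_2)\,D(k^2)}{\prod_{a,b=1}^3(s_a+k_b^2)} .
\label{cauchy}
\end{equation}
To justify the limit, note that terms with some $k_a=0$ vanish. For $s_a$
in a compact set free of poles, the other terms are bounded by a constant
times the sum over permutations of
\begin{equation}
\frac{|k_1\times k_2|}{|k_1|^2|k_2|^4|k_3|^6}\le\frac{\rm const}{|k_2|^3|k_3|^6},
\label{dom}
\end{equation}
which is summable. By dominated convergence, $\I$ is finite, independent of
$f$, and meromorphic in the $s_a$.

The meaning of (\ref{main}) is clearest when each fermion is in its Breit
frame, entering with momentum $\mathbf p_a/2$ and leaving with
$-\mathbf p_a/2$. Let $\E_a$ be its energy and $\boldsymbol\sigma_a$ the
matrix element of the Pauli matrices between its spin states. Then
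$J_a^0=0$, the part of $\mathbf J_a$ transverse to $\mathbf p_a$ is that of
$2\E_a\boldsymbol\sigma_a$, and the spatial vector current is
$i\mathbf p_a\times\boldsymbol\sigma_a$. Put
\begin{equation}
\mathbf b_a=\nabla\times\mathbf J_a=2i\E_a\,\mathbf p_a\times\boldsymbol\sigma_a .
\end{equation}
For spatial indices $l,m,n$ we then have $T_a^{0l}=b_a^l/4$, and the only
nonzero components of $F_a$ and $\tilde F_a$ are
$F_{a\,lm}=\epsilon_{lmn}b_a^n$ and $\tilde F_a^{0l}=-\tilde F_a^{l0}=b_a^l$.
It follows that
$(\tilde F_1,F_2)_3=-\frac14\mathbf b_3\cdot(\mathbf b_1\times\mathbf b_2)$.
The three terms in (\ref{main}) are equal, and
\begin{equation}
\M_{\rm odd}=3q\lambda^2\kappa^2\,\I(s_1,s_2,s_3)\;\mathbf b_1\cdot(\mathbf b_2\times\mathbf b_3).
\label{static}
\end{equation}
The triple product is not identically zero. Take the $\mathbf p_a$
orthogonal to $\hat{\mathbf z}$, with
$\boldsymbol\sigma_1=\boldsymbol\sigma_2=\hat{\mathbf z}$ and
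$\boldsymbol\sigma_3=\hat{\mathbf z}\times\mathbf p_3/\sqrt{s_3}$. Then
\begin{equation}
\mathbf b_1\cdot(\mathbf b_2\times\mathbf b_3)
=-8i\,\E_1\E_2\E_3\sqrt{s_3}\;(\mathbf p_1\times\mathbf p_2)\cdot\hat{\mathbf z}.
\label{kin}
\end{equation}

For heavy fermions, (\ref{static}) is a static three-body potential. It
changes sign when the positions are inverted with the spins held fixed, so
it gives a configuration and its parity image different energies. No choice
of intrinsic parities can remove it, because the same particles appear in
the initial and final states and no bulk field is external. Parity is
therefore violated whenever $\I$ is not identically zero.

\section{Dependence on the shape of the torus}

Write $\Lambda$ as a complex multiple of $\mathbb Z+\tau\mathbb Z$, with
$\tau=\tau_1+i\tau_2$, $|\tau_1|\le\frac12$ and $|\tau|\ge1$. A mirror is a
reflection of $\Lambda$. One exists precisely for the rectangular lattices,
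$\tau_1=0$, and the rhombic lattices, $|\tau_1|=\frac12$ or $|\tau|=1$. The
chiral tori fill the region
\begin{equation}
\F=\{0<\tau_1<\tfrac12,\ |\tau|>1\}
\end{equation}
and its image under $\tau\to-\bar\tau$.

Choose a basis $e_1,e_2$ of $\Lambda$, and put $m_1=|e_1|$, $m_2=|e_2|$,
$m_3=|e_1+e_2|$. The coefficient of $\prod_a(s_a+m_a^2)^{-1}$ in $\I$ is
the finite sum
\begin{equation}
-\frac1{V^2}\sum_{\substack{k_1+k_2+k_3=0\\|k_a|=m_a}}k_1\times k_2 .
\label{res}
\end{equation}
Every pair $k_1,k_2$ in this sum has the same lengths and scalar product as
$e_1,e_2$. Hence $k_1=Oe_1$ and $k_2=Oe_2$ for an orthogonal matrix $O$.
Then $O\Lambda$ is a sublattice of $\Lambda$ with the same cell area, and
so equals $\Lambda$. Conversely, each symmetry $O$ of $\Lambda$ gives one
term. Thus (\ref{res}) equals
\begin{equation}
-\frac{e_1\times e_2}{V^2}\sum_{O\Lambda=\Lambda}\det O .
\end{equation}
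On a chiral torus every $O$ has determinant $+1$, and the residue is not
zero. Being meromorphic, $\I$ then cannot vanish on any open set of real
spacelike $s_a$.

The pole also survives in the amplitude. At the pole we may take
$\mathbf p_a=ik_a$ in (\ref{kin}), which is then nonzero provided that no
$m_a$ equals twice a fermion mass. This is ensured by choosing a basis with
all three $m_a$ large. The residue involves only finitely many KK states,
and no contact interaction on the brane can cancel it.

Together with section 2, this gives our main result: {\it for bulk KR
torsion with $q\ne0$ on a flat two-torus, parity is conserved on the brane
if and only if the torus is rectangular or rhombic. On every other torus it
is violated at tree level by the amplitude (\ref{main}).}

We next determine the effect at momenta far below the KK masses. Represent
$k_a$ by $w_a\in\mathbb Z+\tau\mathbb Z$, and set
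\begin{equation}
x_a=\frac{Vk_a^2}{4\pi}=\frac{\pi|w_a|^2}{\tau_2},\qquad
d=\frac{{\rm Im}(\bar w_1w_2)}{\tau_2},\qquad
[a,b,c]=\sum_{\substack{w_1+w_2+w_3=0\\ d\ne0}}\frac{d}{x_1^ax_2^bx_3^c}.
\end{equation}
Here $d=V\,k_1\times k_2/4\pi^2$ is an integer independent of $\tau$, and
$[a,b,c]$ is totally antisymmetric. Expanding $D(k^2)$ in (\ref{cauchy})
gives
\begin{equation}
\I=D(s)\left[\frac{V^3}{1024\pi^4}\,\C(\tau)+O(s)\right],\qquad \C=[1,2,3].
\label{low}
\end{equation}
The function $\C$ is modular invariant and odd under $\tau\to-\bar\tau$,
so it vanishes on the boundary of $\F$. It is an odd two-loop modular graph
function of weight five, a class studied in string perturbation theory by
D'Hoker and Kaidi \cite{DK}. We shall show that it has no zero inside $\F$.

Let $\Delta=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$. Direct
differentiation gives
\begin{equation}
(\partial_{\tau_2}+i\partial_{\tau_1})x_a=-\pi\bar w_a^2/\tau_2^2,\qquad \Delta x_a=2x_a .
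\label{grad}
\end{equation}
In the hyperbolic metric it follows that $|\nabla x_a|^2=x_a^2$, and that
$\nabla x_a\cdot\nabla x_b=x_ax_b-2\pi^2d^2$ for $a\ne b$. The logarithmic
derivatives of the $x_a$ are locally uniformly bounded, so $\C$ can be
differentiated term by term:
\begin{equation}
\Delta\C=30\,\C-4\pi^2\sum d^3\left(\frac2{x_1^2x_2^3x_3^3}+\frac6{x_1x_2^3x_3^4}+\frac3{x_1^2x_2^2x_3^4}\right).
\end{equation}
The first and last sums vanish by antisymmetry. In the middle one we use
Heron's formula, $-4\pi^2d^2=\sum_ax_a^2-2\sum_{a<b}x_ax_b$, and obtain
\begin{equation}
\Delta\C=30\,\C+6\big([-1,3,4]+[1,1,4]+[1,3,2]-2[0,2,4]-2[1,2,3]-2[0,3,3]\big).
\end{equation}
All these sums converge absolutely. Those with a repeated entry vanish, and
$[0,2,4]$ vanishes under $w_2\to-w_2$ at fixed $w_3$. Hence
$\Delta\C=12\,\C+6[-1,3,4]$. In $[-1,3,4]$ put
$x_1=x_2+x_3+2\pi{\rm Re}(\bar w_2w_3)/\tau_2$. Only the last term survives
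$w_2\to-w_2$, so
\begin{equation}
[-1,3,4]=\frac\pi{\tau_2^2}\sum_{w_2,w_3\ne0}\frac{{\rm Im}(\bar w_2^2w_3^2)}{x_2^3x_3^4}.
\end{equation}
By (\ref{grad}) this factorizes into derivatives of the Eisenstein series
$E_j=\sum_{w\ne0}(\pi|w|^2/\tau_2)^{-j}$, with the result
\begin{equation}
(12-\Delta)\,\C=\frac{\tau_2^2}\pi\,W,\qquad
W=\partial_{\tau_2}E_2\,\partial_{\tau_1}E_3-\partial_{\tau_1}E_2\,\partial_{\tau_2}E_3 .
\label{lap}
\end{equation}
Up to normalization, this is the known equation for the function
${\rm F}^{-(4)}_{2,3}$ of \cite{DKS}. What we need is its consequence for
the sign of $\C$.

The appendix shows that $W>0$ in $\F$. In $\F$ we have
$|m\tau+n|^2\ge(m^2+n^2)/2$, so $|\C|\le{\rm const}\cdot\tau_2^6$. For
$\varepsilon>0$ consider
$\C_\varepsilon=\C+\varepsilon\cos\tau_1\cosh\tau_2$. It is positive on the
boundary of $\F$ and at large $\tau_2$. The added term is positive and
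harmonic, so $(12-\Delta)\C_\varepsilon>0$, which excludes a negative
interior minimum. Letting $\varepsilon\to0$ gives $\C\ge0$. An interior
zero of $\C$ would then be a minimum with $(12-\Delta)\C\le0$, contrary to
(\ref{lap}). Thus $\C>0$ throughout $\F$.

We conclude that {\it on every chiral torus the leading low-energy term
(\ref{low}) is nonzero, and its coefficient $\C(\tau)$ has the sign of
$\tau_1$.} For a given $q$, the sign of the three-spin amplitude far below
the first KK threshold distinguishes the torus from its mirror image.

\section{Warped extra dimensions}

Now let (\ref{metric}) be any smooth solution of Einstein's equations,
supported by minimally coupled bulk matter that does not couple to $B$ or
to the brane fields. The scalar and vector fluctuations depend on that
matter. The transverse traceless fluctuations
$\eta_{\mu\nu}\to\eta_{\mu\nu}+h_{\mu\nu}$ do not: they obey the massless
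scalar wave equation of the background \cite{CEHS,BE}. The transverse
traceless part $T_3^{TT}$ of the source thus produces
\begin{equation}
h_{\mu\nu}=2\kappa^2\,T^{TT}_{3\,\mu\nu}\,\Psi_{s_3}(y),\qquad
s\,e^{4\omega}\Psi_s-\hat\nabla^i(e^{4\omega}\hat\nabla_i\Psi_s)=\delta(y,y_0).
\end{equation}

We isolate this field by keeping the part $\M^{(2)}_{\rm odd}$ of the
amplitude that has spin 2 in channel 3. As in section 3, a nonzero diagram
odd in $q$ has one vertex on each fermion line, and two of these are
torsion vertices. A line with a torsion vertex enters through $J^\mu$,
which has spin at most 1. So line 3 must emit the graviton, and only
$T_3^{TT}$ contributes. The perturbed metric is again block-diagonal, and
by conformal invariance the KR field does not see $\omega$. The steps
leading to (\ref{cross}) are therefore unchanged. In the Breit frame
$(T_3^{TT})^{0l}=T_3^{0l}$, and we get
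\begin{equation}
\M^{(2)}_{\rm odd}=q\lambda^2\kappa^2\;\mathbf b_1\cdot(\mathbf b_2\times\mathbf b_3)
\int_K\Psi_{s_3}\,dG_{s_1}\wedge dG_{s_2}.
\label{warp}
\end{equation}
The integral converges at $y_0$. Indeed
$dG_{s_1}\wedge dG_{s_2}=dG_{s_1}\wedge d(G_{s_2}-G_{s_1})$. The first
factor grows like the inverse distance from $y_0$, the second is bounded,
and $\Psi$ is only logarithmic.

Let $\phi_a$ and $\chi_c$ be the real orthonormal eigenfunctions of the
operators that define $G$ and $\Psi$, the latter with weight $e^{4\omega}$.
Suppose that both spectra are non-degenerate. The residue of the integral
at each triple pole is then a single product,
\begin{equation}
\phi_a(y_0)\,\phi_b(y_0)\,\chi_c(y_0)\int_K\chi_c\,d\phi_a\wedge d\phi_b .
\label{wres}
\end{equation}
Finite combinations of the $\phi_a$ approximate any smooth function
together with its first derivatives. Hence $d\phi_a\wedge d\phi_b$ is not
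identically zero for some pair $a,b$. Since the $\chi_c$ are complete, the
integral in (\ref{wres}) is nonzero for some $c$. This choice of $a,b,c$
does not depend on $y_0$, because resetting $\omega(y_0)=0$ only rescales
the modes by constants. The residue then vanishes only on the nodal sets of
three eigenfunctions, which have zero area.

Therefore {\it on any such warped background with non-degenerate spectra,
parity is violated for almost every position of the brane.}

Some remarks on the scope of these results follow.

\begin{itemize}
\item Non-degeneracy is the generic case among pairs $(\hat g,\omega)$. The
Laplacian has a simple spectrum for a residual set of metrics, and so does
$-\hat\nabla^2+U$ for a residual set of potentials \cite{Uhl}. The graviton
operator is equivalent to the latter with
$U=e^{-2\omega}\hat\nabla^2e^{2\omega}$. Up to an additive constant every
smooth $U$ has this form, with $e^{2\omega}$ its ground state. We do not
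address which backgrounds a given choice of bulk matter can support.

\item The square torus of \cite{MSS} has a mirror. The conclusion of that
paper is correct there, and it extends to the full nonlinear theory. It
does not extend to other metrics, because the vertex (\ref{cross}) ties the
vector tower to the tensor tower. Their parities can then no longer be
chosen independently.

\item On a torus of odd dimension, $y\to-y$ is a mirror. Parity is then
conserved for every shape and every pseudo-tensorial extension. In
particular, the nonlinear vertices found on a circle in \cite{MSSS} are
invariant under $P$ combined with $y\to-y$. They give no parity-odd
amplitude among brane particles.

\item Charge conjugation leaves $J^\mu$ and $T^{\mu\nu}$ unchanged, so the
amplitudes (\ref{main}) and (\ref{warp}) violate $CP$ as well as $P$.

\item All three internal lines in (\ref{I}) are massive, so a truncation to
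zero modes misses the effect. For a torus of size $R_c$, the potential at
separations of order $R_c$ scales as $q\lambda^2\kappa^2/R_c^9$. With
couplings of gravitational strength this is $q/(M_P^4R_c^5)$, and we do not
claim that it is within experimental reach.
\end{itemize}

\section{Summary and Conclusions}

We have determined when the parity violation of a six-dimensional KR
torsion reaches the visible brane. It is hidden if the geometry is frozen,
or if the compact space has a mirror through the brane. Otherwise gravity
can make the tensor and vector towers interfere. The result is a finite
three-spin interaction, proportional to $\int_K\Psi\,dG\wedge dG$.

For flat two-tori the answer is complete. Parity is conserved for
rectangular and rhombic shapes and violated for all others, already at the
leading order of the low-energy expansion of the parity-odd amplitude. For
warped surfaces with non-degenerate spectra, we have proved violation at
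almost every position of the brane. We have not shown that every chiral
curved background violates parity at tree level. Nor have we treated chiral
spaces of more than two dimensions, where the extension of the connection
must be nonlinear in $H$.

\appendix
\section{Positivity of $W$}

We use Fourier expansions with explicit bounds on the tails, a method
familiar from the study of lattice energies \cite{Ran,LW}. Put
\[
L=2\pi\tau_2,\quad \theta=2\pi\tau_1,\quad t=\cos\theta,\quad u=1/L,\quad
L_0=\pi\sqrt3=5.44139\ldots,\quad \ell=L-L_0 .
\]
Then $\ell>0$ in $\F$, and $e^{-L_0}=0.0043334\ldots$. With $\zeta_j=\zeta(j)$
and $\sigma_j(N)=\sum_{n|N}n^j$, the standard Fourier series \cite{DK} are
\begin{align*}
E_2&=\frac{L^2}{180}+\frac{2\zeta_3}L+4\sum_{N\ge1}\sigma_{-3}(N)(N+u)\,e^{-NL}\cos N\theta,\\
E_3&=\frac{L^3}{3780}+\frac{3\zeta_5}{L^2}+2\sum_{N\ge1}\sigma_{-5}(N)(N^2+3Nu+3u^2)\,e^{-NL}\cos N\theta .
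\end{align*}
Write $-(\partial_L+i\partial_\theta)E_2=\sum_{N\in\mathbb Z}a_Ne^{-|N|L+iN\theta}$,
and define $b_N$ in the same way from $E_3$. Let $\alpha=2\zeta_3-L^3/90$
and $\beta=6\zeta_5-L^5/1260$. Then $a_0=\alpha u^2$, $b_0=\beta u^3$, and
for $N\ge1$
\begin{align*}
a_N&=\sigma_{-3}(N)(4N^2+4Nu+2u^2),& a_{-N}&=2\sigma_{-3}(N)u^2,\\
b_N&=\sigma_{-5}(N)(2N^3+6N^2u+9Nu^2+6u^3),& b_{-N}&=\sigma_{-5}(N)(3Nu^2+6u^3).
\end{align*}
In $\F$, the sign of $W$ is that of
\begin{equation}
\Phi(t,L)=\frac{L^4e^LW}{4\pi^2\sin\theta}
=\sum_{M\ne N}L^4a_Mb_N\,e^{-(r-1)L}\,v_{N-M}(t),\qquad r=|M|+|N| .
\end{equation}
Here $v_k(t)=\sin k\theta/\sin\theta$ is a Chebyshev polynomial, with
$|v_k|\le|k|$ and $|v_k'|\le|k|(k^2-1)/3$ on $[-1,1]$. Collecting the terms
with $r\le3$ gives
\begin{equation}
\Phi=Y_1+2t\,e^{-L}Y_2+e^{-2L}\left[(4t^2-1)Y_3+Q\right]+(\text{terms with }r\ge4),
\end{equation}
where
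\begin{align*}
Y_1&=2(L^2+3L+3)\alpha-4(L+1)\beta,\\
Y_2&=\tfrac{33}8(4L^2+6L+3)\alpha-9(2L+1)\beta-8L^2-24L-12,\\
Y_3&=\tfrac{488}{27}(3L^2+3L+1)\alpha-\tfrac{112}9(3L+1)\beta-\tfrac{165}4L^2-\tfrac{243}2L-\tfrac{81}2,\\
Q&=30L^4+39L^3-\tfrac{57}4L^2-54L-18 .
\end{align*}
The $Y_j$ are polynomials of degree six. Their derivatives at $L_0$,
rounded to the last digit shown, are
\[
\begin{array}{c|rrrrrrr}
\text{order}&0&1&2&3&4&5&6\\\hline
Y_1&-2.67&0.35&5.87&18.43&19.80&10.15&2.29\\
Y_2&-249.7&-284.7&-230.9&-73.6&30.6&34.8&10.3\\
Y_3&-1270&-1409&-1173&-560&-86&45&21
\end{array}
\]
For $|t|\le1$ we now bound $\Phi_{LL}$ from below on $L\ge L_0$, and
$|\Phi_{Lt}|$ from above at $L=L_0$. We use the fact that a polynomial whose
derivatives of all orders at $L_0$ are at most $c$ in modulus is at most
$ce^\ell$ in modulus for $\ell\ge0$.

\medskip\noindent
(i) The table gives $Y_1''\ge5.8+18\ell$. This term does not depend on $t$.

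\medskip\noindent
(ii) All derivatives of $Y_2''-2Y_2'+Y_2$ at $L_0$ are below $105$ in
modulus, and $|Y_2'-Y_2|<35.2$ there. The $Y_2$ term contributes at most
$210e^{-L_0}<0.92$ to $|\Phi_{LL}|$, and at most $0.31$ to $|\Phi_{Lt}|$.

\medskip\noindent
(iii) All derivatives of $Y_3$ at $L_0$ are below $1410$ in modulus. The
two contributions of this term are at most
$3\cdot9\cdot1410\,e^{-2L_0}<0.72$ and $8\cdot3\cdot1410\,e^{-2L_0}<0.64$.

\medskip\noindent
(iv) The remaining terms are built from $f=L^je^{-(r-1)L}$, with
$-1\le j\le6$ and $r\ge3$. For $L\ge L_0$ each such $f$ is decreasing and
convex, with $|f'|\le(r-0.8)f$ and $f''\le(r-0.8)^2f$. In $e^{-2L}Q$, which
does not depend on $t$, only the three negative monomials can lower
$\Phi_{LL}$. They do so by at most $2.2^2\cdot734\,e^{-2L_0}<0.07$.

\medskip\noindent
(v) For a Laurent polynomial put $\|\sum c_jL^j\|=\sum|c_j|L_0^j$. Using
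$\sigma_{-j}(N)<\zeta_j$, we have
\begin{align*}
\|a_N\|&\le6N^2,&\|b_N\|&\le3.6N^3&&(N\ge1),\\
\|a_{-N}\|&\le0.15,&\|b_{-N}\|&\le0.11(N+1)&&(N\ge0).
\end{align*}
For $r=4$, the pairs $(M,N)=(1,3),(3,1)$ have $|N-M|=2$, and their products
$\|a_M\|\|b_N\|$ add up to less than $778$. Those of the other pairs add up
to at most $54+33+0.25<88$. Since $L_0^4e^{-3L_0}<7.14\times10^{-5}$, the
two contributions are at most
\begin{align*}
3.2^2\,(2\cdot778+4\cdot88)(7.14\times10^{-5})&<1.40,\\
3.2\,(2\cdot778+20\cdot88)(7.14\times10^{-5})&<0.76 .
\end{align*}

\noindent
(vi) For $r\ge5$, the pairs with $M,N>0$ give at most
$21.6\sum M^2(r-M)^3=0.36(r^6-r^2)$. The bound for the other pairs is a
quartic in $r$ with positive coefficients, which is below $192$ at $r=5$.
The total is thus at most $0.4r^6$. The two contributions are bounded by
\[
\sum_{r\ge5}0.4\,r^9L_0^4e^{-(r-1)L_0}<0.25,\qquad
\sum_{r\ge5}\frac{0.4}3\,r^{10}L_0^4e^{-(r-1)L_0}<0.42,
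\]
since the first terms are below $0.242$ and $0.403$, and the ratios of
successive terms are below $0.03$.

\medskip
The losses in $\Phi_{LL}$ add up to $3.36$, and the bounds on $|\Phi_{Lt}|$
add up to $2.13$. Hence
\begin{equation}
\Phi_{LL}(t,L)\ge2+18\ell,\qquad |\Phi_{Lt}(t,L_0)|\le3 .
\label{bounds}
\end{equation}

Both $E_2$ and $E_3$ are invariant under the reflections in
$\tau_1=\frac12$, $|\tau|=1$ and $|\tau-1|=1$. Their gradients are tangent
to these curves, so $W$ vanishes on them. The three curves meet with
distinct tangents at $\tau=e^{i\pi/3}$, where $(t,L)=(-1,L_0)$. Therefore
$W$ vanishes there at least to third order, and $\Phi_L(-1,L_0)=0$.
Integrating (\ref{bounds}) first in $t$ and then in $L$ gives
\begin{equation}
\Phi_L(t,L)\ge-3(1+t)+2\ell+9\ell^2 .
\end{equation}
In $\F$ we have $L>L_*=(4\pi^2-\theta^2)^{1/2}$, so that
$\pi^2-\theta^2=L_*^2-L_0^2\le(2+\sqrt3)\pi\ell$. The product formula for
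the cosine gives $\cos(\theta/2)\le1-\theta^2/\pi^2$, and hence
\[
1+t=2\cos^2(\theta/2)\le\frac{2(2+\sqrt3)^2}{\pi^2}\,\ell^2<3\ell^2 .
\]
It follows that $\Phi_L\ge2\ell>0$ throughout $\F$. Since $\Phi=0$ on the
arc $L=L_*$, we obtain $\Phi>0$, and so $W>0$, in $\F$.

\begin{thebibliography}{99}
\bibitem{ADD} N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B429 (1998) 263.
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. 83 (1999) 3370.
\bibitem{ps} P. Majumdar and S. SenGupta, Class. Quant. Grav. 16 (1999) L89.
\bibitem{bs} B. Mukhopadhyaya and S. SenGupta, Phys. Lett. B458 (1999) 8.
\bibitem{MSS} B. Mukhopadhyaya, S. Sen and S. SenGupta, {\it Bulk torsion fields in theories with large extra dimensions}, hep-ph/0110308.
\bibitem{MSSS} B. Mukhopadhyaya, S. Sen, S. SenGupta and S. Sur, {\it Parity violation in four and higher dimensional spacetime with torsion}, hep-th/0207165.
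\bibitem{MMS} D. Maity, P. Majumdar and S. SenGupta, JCAP 06 (2004) 005.
\bibitem{HLZ} K. Hinterbichler, J. Levin and C. Zukowski, arXiv:1310.6353.
\bibitem{SW} A. Strominger and E. Witten, Commun. Math. Phys. 101 (1985) 341.
\bibitem{CKN} K. Choi, D. B. Kaplan and A. E. Nelson, Nucl. Phys. B391 (1993) 515.
\bibitem{Dent} T. Dent, hep-th/0111024.
\bibitem{NPPT} P. P. Novichkov, J. T. Penedo, S. T. Petcov and A. V. Titov, arXiv:1905.11970.
\bibitem{LMN} C. S. Lim, N. Maru and K. Nishiwaki, arXiv:0910.2314.
\bibitem{GKLP} B. Greene, D. Kabat, J. Levin and M. Porrati, arXiv:2510.05270.
\bibitem{Bap} J. Baptista, arXiv:2601.08902.
\bibitem{DK} E. D'Hoker and J. Kaidi, arXiv:1902.04180.
\bibitem{DKS} D. Dorigoni, A. Kleinschmidt and O. Schlotterer, arXiv:2109.05017.
\bibitem{CEHS} C. Cs\'aki, J. Erlich, T. J. Hollowood and Y. Shirman, Nucl. Phys. B581 (2000) 309.
\bibitem{BE} C. Bachas and J. Estes, JHEP 06 (2011) 005.
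\bibitem{Uhl} K. Uhlenbeck, Amer. J. Math. 98 (1976) 1059.
\bibitem{Ran} R. A. Rankin, Proc. Glasgow Math. Assoc. 1 (1953) 149.
\bibitem{LW} S. Luo and J. Wei, arXiv:2212.10727.
\end{thebibliography}

\end{document}
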